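\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uIsom}{\underline{\operatorname{Isom}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sY}{\mathscr Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
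\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Purity and twisted stable maps with colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Olsson and Webb that weighted twisted stable maps to a tame Deligne--Mumford stack form a proper algebraic stack, which is a global quotient if the target is. A purity lemma for abelian covers takes the place of their theory of contraction and stabilization. We also show that separatedness can fail for genus zero, degree zero and total weight at most two, so that an exception is needed in this range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Olsson and Webb \cite{OW} have constructed moduli stacks of stable maps to a tame Deligne--Mumford stack $\cX$ in which the marked points carry weights and may collide. When all weights are $1$ these are the stacks of Abramovich--Vistoli \cite{AV}, and when $\cX$ is a scheme they are those of Hassett \cite{Hassett}, Alexeev--Guy \cite{AG} and Bayer--Manin \cite{BM}. The main theorem of \cite{OW} says that the stacks are algebraic and proper, and are global quotients when $\cX$ is one. In this article we prove it by a shorter route, based on three observations.
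\begin{itemize}
\item The source curve may be replaced by the fiber product of the root stacks along the individual markings. This removes the logarithmic data from the problem.
\item Over a discrete valuation ring, a map from such a curve extends across a missing smooth point of the closed fiber as soon as the coarse map extends and the local monodromy is abelian.
\item The coarse curve of a stable limit is obtained from the Kontsevich limit by contracting rational tails, and the monodromy decides which ones.
\end{itemize}

To see what is involved in the second point, take the sections $x=0$ and $x=\pi^2$ of the affine line over $\mathbb C[[\pi]]$ and extract a square root of each. The resulting stack is a quotient of the cone $z_1^2-z_2^2=\pi^2$. This cone has nontrivial local fundamental group, so some covers of the punctured stack do not extend. From an abelian cover, however, one can subtract a cover which has the same ramification and visibly extends. The difference is unramified, and the usual purity theorem applies to it.

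\subsection{Stable maps}\label{S:def}
We recall the definitions of \cite{OW}. Let $\cX$ be a separated tame Deligne--Mumford stack of finite type over a noetherian scheme $B$, with coarse space $X$. Fix $g\geq 0$ and rational weights $\ba=(a_1,\dots,a_n)$ in $(0,1]$.

A generalized log twisted curve $\bC$ over a $B$-scheme $S$ consists of a prestable curve $C/S$ of genus $g$, sections $s_1,\dots,s_n$ of its smooth locus, and further data recalled in \ref{P:glt}. It determines a stack $\sC_{\sN}$ with coarse space $C$. A \emph{prestable map} is a pair $(\bC,f:\sC_\sN\to\cX)$ satisfying the \emph{weight condition}: the sections through any point of $C$ have total weight at most $1$. We call $(C,\{s_i\},\bar f:C\to X)$ the \emph{coarse map}.

\begin{defn}\label{D:stable}
A prestable map is \emph{stable} if $f$ is representable and each geometric fiber satisfies two conditions.
\begin{enumerate}
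\item[(a)] The coarse map has finite automorphism group scheme.
\item[(b)] Let $E$ be a component whose normalization $\widetilde E$ is rational. Suppose that on the reduced preimage of $E$ the map $f$ has an \emph{abelian contraction}, that is, it factors through a representable morphism $BA\to\cX$ with $A$ a finite abelian group. Then
\[
\#\{\text{points of $\widetilde E$ over nodes}\}+\sum_{s_i\in E}a_i>2.
\]
\end{enumerate}
\end{defn}

\subsection{The theorem}
Write $\sK_{g,\ba}(\cX)$ for the stack of stable maps. When $X$ is projective over $B$ with relatively ample sheaf $\sO_X(1)$, write $\sK_{g,\ba}(\cX,d)$ for the open and closed substack where $\bar f^*\sO_X(1)$ has degree $d$.

Call a stable map \emph{exceptional} if $g=0$, the coarse map is constant on fibers, and the weights can be divided into two groups each of sum at most $1$. There are no exceptional maps under the usual numerical condition that $d>0$ or $2g-2+\sum a_i>0$.

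\begin{thm}\label{T:main}
\begin{enumerate}
\item[(i)] The stack $\sK_{g,\ba}(\cX)$ is algebraic and locally of finite type over $B$, with separated and quasi-finite diagonal. The nonexceptional maps form an open and closed substack, which has finite diagonal.
\item[(ii)] If $\cX$ is proper, then $\sK_{g,\ba}(\cX)$ satisfies the existence part of the valuative criterion.
\item[(iii)] If $X$ is projective, then $\sK_{g,\ba}(\cX,d)$ is of finite type over $B$. It is proper with finite diagonal if it contains no exceptional maps.
\item[(iv)] If $X$ is projective and $\cX$ is a global quotient, then $\sK_{g,\ba}(\cX,d)\simeq[\Gamma/\bG]$, where $\bG=\mathrm{PGL}_{l_1}\times\mathrm{GL}_{l_2}$ and $\Gamma$ is a quasi-projective $B$-scheme with a $\bG$-linearized relatively ample line bundle.
\end{enumerate}
\end{thm}

Apart from the proviso about exceptional maps, this is \cite[Theorems 1.6 and 1.7]{OW}. The numerical condition is not listed in those statements, but it is used in their proof when the coarse map is stabilized. Some proviso is necessary: we show in \ref{E:example} that $\sK_{0,\ba}(BS_3)$ is not separated for $\ba=(\frac12,\frac12,\frac12,\frac12)$.

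\subsection{Relation to earlier work}
In \cite{OW}, separatedness, existence of limits and boundedness are all deduced from stabilization morphisms over an arbitrary base. These require the logarithmic contractions of \cite{OWI}, a classification of torsors on stacky projective lines, and a computation in charts of the functions on a contracted tail. None of this is needed here. We use only the definitions of \cite{OWI,OW}. In particular we neither use nor reprove the stabilization and contraction theorems \cite[1.9, 1.10]{OW}, which have their own interest.

Several ideas are borrowed. The role of abelian monodromy was discovered in \cite{OW}, and the reduction to a projective target in \ref{P:reduce} is also from there. That generalized log twisted curves are relative coarse spaces of fiber products of root stacks is pointed out in \cite{OWI}. Our purity lemma is modeled on \cite[\S2.4]{AV}, and the Cohen--Macaulay argument in it is used for uniqueness in \cite[\S7]{OW}. Producing limits by contracting tails and then extending across points is familiar from weighted Hurwitz spaces \cite{Deopurkar} and from quasimaps \cite{CKM}. The frame bundles in Section \ref{S:quotient} come from \cite{AGOT} and \cite[\S8]{OW}.

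\subsection{Hypotheses and terminology}\label{S:facts}
The notation of \ref{S:def} is fixed throughout. Twisted curves are balanced. As in \cite{OW}, valuative criteria refer to discrete valuation rings, and an extension of the ring is allowed in the existence part. We always denote by $R$ a complete discrete valuation ring over $B$, with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. A global quotient is a stack $[M/G]$ with $M$ quasi-projective and $G$ a flat subgroup scheme of a general linear group.

We rely on three results from the theory with disjoint markings, all of which also underlie \cite{OW}.
\begin{enumerate}
\item[(F1)] Unmarked tame Deligne--Mumford twisted curves of genus $g$ form an algebraic stack, locally of finite type over $\bZ$, with quasi-compact separated diagonal. The open substack where the stabilizers have order at most a given integer is of finite type over the stack of prestable curves \cite[1.10, 1.12]{Olsson}, \cite[Appendix A]{AOV}.
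\item[(F2)] Let $\sC$ be a proper flat finitely presented tame Deligne--Mumford stack over a $B$-scheme $S$, with coarse space $C$. Then $\uHom_S(\sC,\cX_S)$ is algebraic and locally of finite presentation, has quasi-compact separated diagonal, and is of finite type over $\uHom_S(C,X_S)$ \cite[Appendix C]{AOV}.
\item[(F3)] If $X$ is projective, the stack of twisted stable maps to $\cX$ of given genus, degree and number of disjoint markings is proper. It is quasi-finite over Kontsevich's stack of stable maps to $X$, which is also proper \cite[1.4.1]{AV}.
\end{enumerate}

\section{Preliminaries}

In this section we collect two elementary lemmas, introduce the curves we work with, and prove the purity lemma.

\subsection{Monodromy}
Let $G$ be a finite group and $P$ a $G$-torsor on a connected noetherian stack $\sT$. The \emph{monodromy group} of $P$ is the stabilizer in $G$ of a connected component of $P$. It is defined up to conjugacy, and is unchanged by pullback along a universal homeomorphism. We call $P$ \emph{abelian} if this group is abelian. Equivalently, $P/A\to\sT$ has a section for some abelian subgroup $A\subset G$, so that $P$ is induced from an $A$-torsor. Pullbacks of abelian torsors are abelian.

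\begin{lem}\label{L:stein}
Let $\sT$ be a tame Deligne--Mumford stack whose coarse space is a scheme. Assume that $\sT$ is proper with geometrically connected fibers over a noetherian scheme $S$, and let $P$ be a $G$-torsor on $\sT$.
\begin{enumerate}
\item[(i)] If $S$ is strictly henselian local, then $P$ and its closed fiber have the same monodromy group.
\item[(ii)] If $\sT\to S$ is flat with geometrically reduced fibers, then the monodromy group of $P_{\bar s}$ is locally constant in $s\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
By tameness the coarse space $\overline P$ of $P$ commutes with base change, and in case (ii) it is flat with geometrically reduced fibers. Let $\overline P\to S'\to S$ be the Stein factorization. The connected components of $P$ and of its geometric fibers correspond $G$-equivariantly to those of $S'$ and of its geometric fibers. The finite $S$-scheme $S'$ is a disjoint union of local schemes in case (i), and is \'etale in case (ii) \cite[X.1.2]{SGA1}.
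\end{proof}

\begin{lem}\label{L:closed}
Let $\sT$ be a Deligne--Mumford stack which is flat over $R$ with reduced closed fiber. Then $\sO_\sT$ is integrally closed in $\sO_\sT[1/\pi]$. Consequently:
\begin{enumerate}
\item[(i)] if $\sY\to\sT$ is finite, every section over $\sT_K$ extends uniquely to $\sT$;
\item[(ii)] if $\sT\to\sY$ is finite, then $\sT$ is the normalization of $\sY$ in $\sT_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h$ be a local section of $\sO_\sT$ such that $h/\pi^m$ is integral, with $m>0$. Clearing denominators in an equation of integral dependence shows that $h$ is nilpotent modulo $\pi$. Hence $\pi$ divides $h$, and we conclude by induction on $m$.
\end{proof}

\subsection{Rooted curves}
A \emph{rooted curve} over $S$ consists of an unmarked twisted curve $\sC^\nd$ as in (F1), sections $s_1,\dots,s_n$ of the smooth locus of its coarse space $C$, and locally constant positive integers $r_1,\dots,r_n$ invertible on $S$. The sections may meet. We denote a rooted curve by the same letter as the stack
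\[
\sC=\sC^\nd\times_C\sqrt[r_1]{s_1}\times_C\cdots\times_C\sqrt[r_n]{s_n},
\]
where $\sqrt[r]{s}$ is the $r$-th root stack of $C$ along $s$. This is a proper flat tame Deligne--Mumford stack over $S$ with coarse space $C$. It agrees with $C$ over the complement $C^\gen$ of the nodes and markings. Its geometric fibers are Cohen--Macaulay and generically reduced, hence reduced.

\begin{pg}\label{P:local}
Let $y$ be a geometric point of the smooth locus of $C$, and let $C_{(y)}=\Spec \sO$ be the strict henselization. Let $I$ index the sections through $y$, and let $x_i\in\sO$ be an equation for $s_i$. Then $\sC\times_CC_{(y)}=[Z/\mu]$, where
\[
Z=\Spec\sO[z_i:i\in I]/(z_i^{r_i}-x_i),\qquad \mu=\prod_{i\in I}\mu_{r_i}.
\]
Given $\bar f:C\to X$ we can choose a \emph{chart} $\cX\times_XC_{(y)}=[W/G]$, with $G$ a finite group and $W$ finite over $C_{(y)}$ \cite[2.2.3]{AV}. A lift of $\bar f$ to a stack over $C_{(y)}$ is then a $G$-torsor with an equivariant map to $W$. Since $Z$ is strictly henselian local, torsors on $Z$ are trivial. A lift $f$ to $[Z/\mu]$ is therefore a pair
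\begin{equation}\label{E:pair}
\varphi:\mu\to G,\qquad w:Z\to W,
\end{equation}
of a homomorphism and a $\varphi$-equivariant $C_{(y)}$-morphism. Isomorphisms between lifts are given by elements of $G$. In particular every $G$-torsor on $[Z/\mu]$ is abelian.

These data spread out to an \'etale neighborhood of $y$. At a point of this neighborhood lying on the sections indexed by $I'\subset I$, the stabilizer of $\sC$ is $\mu_{I'}=\prod_{i\in I'}\mu_{r_i}$, and the kernel of $f$ on it is $\ker\varphi\cap\mu_{I'}$. Thus \emph{the kernel of $f$ on $\mu_{r_i}$ is locally constant along $s_i$}.
\end{pg}

\begin{lem}[Purity]\label{L:purity}
Let $\sC$ be a rooted curve over $R$ and $y$ a smooth closed point of $C_k$. Let $\bar f:C\to X$ be a morphism, and let $f$ be a lift of $\bar f$ to the part of $\sC$ over $C\smallsetminus\{y\}$. Choose a chart at $y$, and let $P$ be the resulting $G$-torsor on $[Z^\circ/\mu]$, where $\circ$ denotes removal of the closed point. Then $f$ extends to $\sC$ in each of the following cases:
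\begin{enumerate}
\item[(i)] $P$ is abelian;
\item[(ii)] all sections through $y$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to show that $P$ becomes trivial on $Z^\circ$. Indeed, $Z$ is finite and flat over the regular two-dimensional scheme $C_{(y)}$, so $\Gamma(Z^\circ,\sO)=\Gamma(Z,\sO)$. In particular $Z^\circ$ is connected. If $P$ is trivial on it, then $f$ is given by a homomorphism $\mu\to G$ and an equivariant map $Z^\circ\to W$. This map extends to $Z$ because $W$ is affine. The extension spreads out to an \'etale neighborhood with a single point over $y$, and glues with $f$.

(i) We may replace $P$ by a torsor under an abelian group $A$. The stack $[Z^\circ/\mu]$ has nontrivial stabilizers only over the generic points of the distinct sections through $y$, and $\mu$ is the direct product of these stabilizers. Each of them acts on the corresponding fiber of $P$ through a homomorphism to $A$. Together these define a homomorphism $\mu\to A$. Let $P'$ be the $A$-torsor which it induces from $Z^\circ\to[Z^\circ/\mu]$. All stabilizers act trivially on the difference $P-P'$, which therefore descends to $C_{(y)}^\circ$. This scheme is simply connected by Zariski--Nagata purity \cite[X.3]{SGA1}. So $P\simeq P'$, and $P'$ is trivial on $Z^\circ$.

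(ii) Take all $x_i$ equal to $x$, and let $r$ be the least common multiple of the $r_i$ for $i\in I$. The scheme $Y=\Spec\sO[x^{1/r}]$ is regular, so $Y^\circ$ is simply connected. The map $Y\to Z$ given by $z_i\mapsto x^{1/r_i}$ is a closed immersion where $x\neq0$, and both schemes have reduction $\Spec R$ where $x=0$. It is thus a universal homeomorphism onto an irreducible component of $Z$, and the other components are the $\mu$-translates of this one. So the components of $Z^\circ$ are simply connected. As $Z$ is regular where $x\neq 0$, any two components of $Z^\circ$ meet exactly in the unique point $\eta$ with $x=0$.

Now take a finite \'etale cover of $Z^\circ$. For each point over $\eta$, form the union of the sheets through it over the various components. These unions are disjoint closed sets which exhaust the cover, and each has degree one over $Z^\circ$. Hence the cover is trivial.
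\end{proof}

\section{Stable maps}

We now express the moduli problem in terms of rooted curves.

\begin{pg}\label{P:glt}
Besides $(C,\{s_i\})$, a generalized log twisted curve \cite{OWI} has two pieces of data. The first is a simple inclusion of log structures on the base. By \cite[A.5]{AOV} this is the same as an unmarked twisted curve $\sC^\nd$ with coarse space $C$, a priori only a tame Artin stack. The second is an \emph{admissible sheaf} $\sN\subset\bigoplus_i s_{i*}\bQ_{\geq0}$. This means that $\sN$ is \'etale locally the image of $\Lambda\cap\bQ^n_{\geq0}$, for a finitely generated group $\Lambda$ with $\bZ^n\subset\Lambda\subset\bQ^n$.

The stack $\sC_\sN$ is the fiber product over $C$ of $\sC^\nd$ with the root stack \cite{BV} of the inclusion $\bigoplus s_{i*}\bN\subset\sN$. In the notation of \ref{P:local}, the stalk of $\sN$ at $y$ is $N=\Lambda_y\cap\bQ^I_{\geq0}$, where $\Lambda_y\subset\bQ^I$ is the projection of $\Lambda$. Over $C_{(y)}$ the stack $\sC_\sN$ is the quotient of $\Spec(\sO\otimes_{\bZ[\bN^I]}\bZ[N])$ by the Cartier dual of $\Lambda_y/\bZ^I$.
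\end{pg}

\begin{defn}
A \emph{rooted map} is a rooted curve $\sC$ satisfying the weight condition, together with a morphism $f:\sC\to\cX$ which is injective on the stabilizers at the nodes and on each factor $\mu_{r_i}$ of the stabilizers at the markings.
\end{defn}

The morphism $f$ need not be representable where markings meet.

\begin{prop}\label{P:compare}
The stack of prestable maps with $f$ representable is equivalent to the stack of rooted maps. The equivalence is given by composition with a universal homeomorphism $\rho:\sC\to\sC_\sN$ over $C$.
\end{prop}
\begin{proof}
Start with a representable prestable map. The projection of $\sN$ to the $i$-th summand is $s_{i*}\frac1{r_i}\bN$ for a locally constant integer $r_i$. The character group of $\mu$ is $\bigoplus_{i\in I}\frac1{r_i}\bZ/\bZ$. Let $H_y\subset\mu$ be the annihilator of $\Lambda_y/\bZ^I$. Our choice of $r_i$ says exactly that $H_y\cap\mu_{r_i}=1$. The stabilizer of $\sC_\sN$ at $y$ is $\mu/H_y$. So representability forces the $r_i$, and likewise the orders of the stabilizers at the nodes, to be invertible. We obtain a rooted curve $\sC$, and the inclusion $\sN\subset\bigoplus s_{i*}\frac1{r_i}\bN$ gives $\rho$.

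The algebra $\sO\otimes_{\bZ[\bN^I]}\bZ[N]$ is free over $\sO$ on the monomials $\prod z_i^{r_i\lambda_i}$ with $\lambda\in N\cap[0,1)^I$. It is therefore the ring of $H_y$-invariant functions on $Z$, and over $C_{(y)}$ the map $\rho$ is the universal homeomorphism
\[
[Z/\mu]\longrightarrow[(Z/H_y)/(\mu/H_y)].
\]
The description \eqref{E:pair} applies to both sides. By \'etale descent on $C$, it shows that composition with $\rho$ identifies the groupoid of maps $\sC_\sN\to\cX$ with the groupoid of maps $\sC\to\cX$ such that $H_y\subset\ker\varphi$ for all $y$. Representability at $y$ means that $H_y=\ker\varphi$. Thus we get a rooted map, which determines $\sN$, and the construction is fully faithful.

Conversely, given a rooted map, define $\Lambda_y/\bZ^I$ to be the annihilator of $\ker\varphi$. For $I'\subset I$, the annihilator of $\ker\varphi\cap\mu_{I'}$ is the projection of $\Lambda_y/\bZ^I$. By the last paragraph of \ref{P:local}, the groups $\Lambda_y$ therefore define an admissible sheaf. It gives back the integers $r_i$ because $\ker\varphi\cap\mu_{r_i}=1$, and the map descends to a representable map on $\sC_\sN$.
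\end{proof}

From now on we regard stable maps as rooted maps.

\subsection{Stability in terms of tails}
Consider a rooted map over an algebraically closed field. A \emph{tail} is a connected subcurve $T\subset C$ of arithmetic genus zero which meets the rest of $C$ in a single node. It is \emph{light} if its markings have total weight at most $1$.

Suppose that $\bar f$ sends a connected subcurve $T$ to a point $x$. The reduction of the fiber $\cX_x$ is $BG_x$, where $G_x$ is the stabilizer, so we get a $G_x$-torsor on the reduced preimage of $T$. Any presentation $\cX_x=[W/G]$ gives a $G$-torsor induced from this one, with the same monodromy group. We call $T$ \emph{abelian} if $\bar f(T)$ is a point and this torsor is abelian. Connected subcurves of an abelian subcurve are abelian. Since $\rho$ is a universal homeomorphism, a component is abelian exactly when it has an abelian contraction in the sense of \ref{D:stable}.

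\begin{lem}\label{L:stable}
A rooted map over an algebraically closed field is stable if and only if the following hold.
\begin{enumerate}
\item[(S1)] The coarse map has finite automorphism group scheme.
\item[(S2)] There is no light abelian tail.
\item[(S3)] If $g=0$ and $\sum a_i\leq2$, then $C$ is not abelian.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (S1) says that the coarse map is stable in the sense of Kontsevich once coincident markings are counted as one. Assume this. A contracted rational component with at least two points over nodes then has a third special point, so it satisfies the inequality in \ref{D:stable}. Hence \ref{D:stable}(b) amounts to (S2) for irreducible tails together with (S3) for irreducible $C$. The general cases follow from these. Every tail contains an irreducible tail. If $g=0$ and $\sum a_i\leq2$, then one of the two tails at any node is light.
\end{proof}

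\begin{lem}\label{L:AV}
Let $(\sC,f)$ be a rooted map over a field satisfying {\rm(S1)}. Then there is a twisted stable map in the sense of \cite{AV}, with coarse map $\bar f$ and marked by the distinct points among the $s_i$, which agrees with $(\sC,f)$ away from the markings.
\end{lem}
\begin{proof}
Let $r=\prod r_i$, and take the $r$-th root of $\sC^\nd$ at each of the distinct marked points. This twisted curve maps to $\sC$, and hence to $\cX$. At each marking, divide $r$ by the order of the kernel on the stabilizer. As in the proof of \ref{P:compare}, the map descends and becomes representable.
\end{proof}

\subsection{Rooted maps with the same coarse map}
We call an isomorphism between two such maps \emph{vertical} if it induces the identity on $C$.

\begin{lem}\label{L:vertical}
Let $(\sC_1,f_1)$ and $(\sC_2,f_2)$ be rooted maps over $S$ with the same coarse map.
\begin{enumerate}
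\item[(i)] A vertical isomorphism is determined by the isomorphism $f_1\simeq f_2$ which it induces over $C^\gen$.
\item[(ii)] If $S=\Spec R$, every vertical isomorphism over $K$ extends to $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the integers $r_i$ agree. Vertical isomorphisms can be given Zariski locally on $C$, and we use two open sets. Over the smooth locus we have $\sC_1=\sC_2$, and a vertical isomorphism is a section of the finite morphism $\uIsom(f_1,f_2)\to\sC_1$. Over the complement $U$ of the markings, the maps $\sC_j|_U\to\cX\times_XU$ are representable, proper and quasi-finite, hence finite. There a vertical isomorphism is an isomorphism over $\cX\times_XU$.

Now (i) holds because $C^\gen$ is schematically dense in $\sC_j$, being dense in each fiber of a flat family with reduced fibers. For (ii), apply \ref{L:closed}(i) on the first open set and \ref{L:closed}(ii) on the second. The two extensions agree on the overlap by uniqueness.
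\end{proof}

\section{The algebraic stack $\sK_{g,\ba}(\cX)$}

This section is devoted to the following statement.

\begin{thm}\label{T:algebraic}
The stack $\sK_{g,\ba}(\cX)$ is algebraic and locally of finite type over $B$, with separated and quasi-finite diagonal. The exceptional maps form an open and closed substack.
\end{thm}

The point to be checked is that stability is open. By a \emph{family of tails} in $C/S$ we mean a flat closed subspace, cut off by a section of the nodal locus, whose geometric fibers are tails.

\begin{lem}\label{L:constant}
Let $(\sC,f)$ be a rooted map over a reduced noetherian scheme $S$, and let $T$ be either $C$ or a family of tails. Then the conditions that $\bar f(T_{\bar s})$ be a point and that $T_{\bar s}$ be abelian are both open and closed on $S$.
\end{lem}
\begin{proof}
The locus where $\bar f(T_{\bar s})$ is not a point is open, being the image of the open set $\{\bar f(p)\neq\bar f(p')\}$ under the flat map $T\times_ST\to S$. It is closed by semicontinuity of fiber dimension for the image of $T$ in $X_S$, which is proper over $S$. So we may assume that this locus is empty.

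Working \'etale locally on $S$, assume that $C$ is a scheme and that $T$ has a section. As $T$ is reduced and $X$ is separated, $\bar f|_T$ factors through a map $S\to X$. Localizing further, write $\cX\times_XS=[W/G]$. We get a $G$-torsor on $\sT=(\sC\times_CT)_\red$. This stack is open in $\sC$ away from the attaching node, and along that node it is \'etale locally $[\Spec\sO_S[u]/\mu_m]$. So it is flat over $S$ with geometrically reduced fibers, and \ref{L:stein}(ii) applies.
\end{proof}

\begin{proof}[Proof of \ref{T:algebraic}]
For fixed $r_i$, rooted curves are parametrized by the $n$-fold fiber power of the smooth locus of the universal twisted curve over $\bZ[1/r_1\cdots r_n]$. By (F1) and (F2), rooted curves with a morphism to $\cX$ form an algebraic stack, locally of finite type over $B$, with quasi-compact separated diagonal. We show that the stable rooted maps are open in it. Consider a family over a noetherian scheme $S$, which we may take to be reduced.

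The weight condition is open, and so is injectivity on $\mu_{r_i}$ by \ref{P:local}. The relative inertia of $f$ is finite and unramified over $\sC$, so it is nontrivial over a closed subset. Since the nodal locus is proper over $S$, injectivity at the nodes is open. Condition (S1) is open by semicontinuity of the dimension of the automorphism group, and (S3) is open by \ref{L:constant}.

For (S2), let $S'$ be the reduced finite $S$-scheme parametrizing a node together with one of its branches. Normalizing $C_{S'}$ along the tautological node gives a family of nodal curves. The connected components of its geometric fibers, their genera and their markings are locally constant. Hence the locus $S''\subset S'$ where the node cuts off a light tail on the chosen side is open and closed, and it carries a family of tails. By \ref{L:constant} these tails are abelian over a closed subset of $S''$. Its image in $S$ is closed, and is the locus where (S2) fails.

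A stable map over an algebraically closed field has finitely many vertical automorphisms, by \ref{L:vertical}(i) and the finiteness of the inertia of $\cX$. With (S1), this shows that the diagonal is quasi-finite. The statement on exceptional maps follows from \ref{L:constant}.
\end{proof}

\section{Properness}

\begin{thm}\label{T:proper}
\begin{enumerate}
\item[(i)] Every isomorphism between the generic fibers of two nonexceptional stable maps over $R$ extends to $R$.
\item[(ii)] If $\cX$ is proper, every stable map over $K$ extends to $R$ after a finite extension.
\item[(iii)] If $X$ is projective, then $\sK_{g,\ba}(\cX,d)$ is quasi-compact.
\end{enumerate}
\end{thm}

Together with \ref{T:algebraic} this gives \ref{T:main}(i)--(iii). Indeed, a proper quasi-finite diagonal is finite, and for a stack of finite type with finite diagonal properness can be tested on the rings $R$ (see \cite[\S2.1]{AV}). We prove the three statements in turn.

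\begin{pg}\label{P:reduce}
In (i) and (ii) we may assume that $B=\Spec R$ and that $X$ is projective. To see this, let $Y\subset X_R$ be the schematic image of $C_K$. It is proper over $R$: in (i) it is the image of either model, and in (ii) $X$ is proper. It is also flat with fibers of dimension at most one, hence projective \cite[Tag 0E6F]{stacks}. Every coarse map extending the given one factors through $Y$. So we can replace $\cX$ by its closed substack $\cX\times_XY$, which does not affect stability.
\end{pg}

\subsection{Valuative criterion for separatedness}
Let $(\sC_1,f_1)$ and $(\sC_2,f_2)$ be nonexceptional stable maps over $R$ with identified generic fibers. By \ref{L:vertical}(ii) it suffices to show that the identification extends to $C_1\simeq C_2$, since the sections and the maps to $X$ then agree.

\begin{lem}\label{L:blowup}
There is a model $C^+$ of the generic coarse map with morphisms $q_j:C^+\to C_j$ of models, for $j=1,2$, with the following properties. We have $q_{j*}\sO_{C^+}=\sO_{C_j}$, and $q_j$ is an isomorphism except over finitely many smooth points of the closed fiber. The fibers over these points are light tails on which $\bar f$ is constant.
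\end{lem}
\begin{proof}
Suppose that two distinct sections of $C_j$ meet at $y$. Let $x$ be an equation for one of them, and let $e$ be the least valuation of $s_i^*x$ among the sections through $y$. Blowing up $(x,\pi^e)$ gives a prestable curve with a new irreducible tail. The sections through $y$ meet this tail in at least two distinct smooth points. So (S1) is preserved, and fewer pairs of sections meet. After finitely many steps we reach a Kontsevich stable map marked by the distinct sections. It is independent of $j$ because Kontsevich's stack is separated. The new tails are light by the weight condition on $C_j$.
\end{proof}

Call the positive-dimensional fibers of $q_j$ the \emph{$j$-tails}. Two tails of a nodal curve are either nested, or disjoint, or cover the curve. If a $1$-tail and a $2$-tail covered $C^+_k$, our maps would be exceptional. So they are always nested or disjoint. It suffices to show that the $1$-tails and the $2$-tails are the same, since then each $q_j$ factors through the other.

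If not, choose $T$ maximal among the tails belonging to exactly one of the two collections, say $T=q_1^{-1}(y)$. Every $2$-tail meeting $T$ is then strictly contained in $T$, and so misses its attaching node. Hence $q_2(T)$ is a light tail of $C_{2,k}$ on which $\bar f_2$ is constant. Remove from $C_1$ the images of all $2$-tails disjoint from $T$. This leaves an open set $V_1$ containing $y$ and the generic fiber, over which $q_1$ is constant on the fibers of $q_2$. We get a morphism $V_2\to V_1$ over $X$, where $V_2=q_2(q_1^{-1}V_1)$ is open in $C_2$. It is the identity on generic fibers and sends $q_2(T)$ to $y$.

Choose a chart over $C_{1,(y)}$. For $j=1,2$ the map $f_j$ gives a $G$-torsor $P_j$ on
\[
\sT_j=\sC_j|_{V_j}\times_{V_1}C_{1,(y)},
\]
and the two torsors agree over $K$. By \ref{P:local}, $P_1/A$ has a section for some abelian $A\subset G$. So $P_2/A$ has a section over $K$, which extends to $\sT_2$ by \ref{L:closed}(i). Thus the light tail $q_2(T)$ is abelian, contradicting (S2). This proves \ref{T:proper}(i).

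\subsection{Valuative criterion for properness}
Let $(\sC_K,f_K)$ be a stable map over $K$. Every point of $\cX$ specializes to the closed fiber, so all stabilizers of $\cX$ have order invertible in $R$. The $r_i$ are therefore invertible in $R$.

By (F3), the twisted stable map of \ref{L:AV} extends to $R$ after a finite extension. Forget its stack structure at the markings, and take instead the $r_i$-th root along each $s_i$. This gives a rooted curve $\sC$ over $R$ extending $\sC_K$, in which any two sections are equal or disjoint, and a coarse map satisfying (S1). The morphism to $\cX$ is defined on $\sC_K$ and away from the markings. It extends across the finitely many remaining points by \ref{L:purity}(ii). It is injective on each $\mu_{r_i}$ by \ref{P:local}, since this holds over $K$.

We now have a rooted map over $R$ extending $(\sC_K,f_K)$ and satisfying (S1). It remains to remove the unstable tails.

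\begin{lem}\label{L:contract}
Let $(\sC,f)$ be a rooted map over $R$ with stable generic fiber. Suppose that its closed fiber satisfies {\rm(S1)} and has an irreducible light abelian tail $E$. Then there is a rooted map over $R$ with the same generic fiber, again satisfying {\rm(S1)}, whose coarse curve is obtained from $C$ by contracting $E$.
\end{lem}
\begin{proof}
If the node of $E$ persisted in the generic fiber, then $E$ would lie in a family of light tails. The generic one would be abelian by \ref{L:constant}, contrary to stability. So the node is smoothed. The usual contraction $C\to D$ of $E$ \cite{Knudsen} therefore sends $E$ to a smooth point $y$ of a prestable curve $D/R$, and is an isomorphism elsewhere. The coarse map factors through $D$. The weight condition holds at $y$ because $E$ is light. By (S1) there are markings on $E$, so the component adjacent to $E$ loses a node and gains a marked point. Thus (S1) still holds.

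Let $\sD$ be the rooted curve with coarse space $D$, the same $r_i$, and the same structure at the remaining nodes. It agrees with $\sC$ away from $y$. A chart over $D_{(y)}$ gives a torsor on $\sC\times_DD_{(y)}$. This stack is proper over $D_{(y)}$, and its closed fiber is supported on the preimage of $E$. So the torsor is abelian by \ref{L:stein}(i), and hence so is its restriction over $D_{(y)}^\circ$. By \ref{L:purity}(i) the map extends to $\sD$. As before it is injective on each $\mu_{r_i}$.
\end{proof}

Each application of the lemma lowers the number of components of the closed fiber, so eventually (S2) holds. Condition (S3) passes from the generic fiber to the closed fiber by \ref{L:constant}. This proves \ref{T:proper}(ii).

\subsection{Quasi-compactness}
By (F1) and (F2), coarse maps form an algebraic stack locally of finite type over $B$. Let $\mathscr A$ be the open substack of those which have degree $d$ and satisfy (S1). A geometric point of $\mathscr A$ is a Kontsevich stable map with $m\leq n$ markings together with a surjection $\{1,\dots,n\}\to\{1,\dots,m\}$. So $\mathscr A$ is covered by the images of finitely many proper stacks, and is quasi-compact.

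For a rooted map, the $r_i$ and the orders of the stabilizers at the nodes are bounded by the largest order of a stabilizer of $\cX$. By (F1) and (F2), the morphism $\sK_{g,\ba}(\cX,d)\to\mathscr A$ is therefore of finite type. This finishes the proof of \ref{T:proper}. \qed

\begin{example}\label{E:example}
Exceptional maps can have two stable limits. Let $R=\mathbb C[[\pi]]$, $\cX=BS_3$ and $\ba=(\frac12,\frac12,\frac12,\frac12)$. Let $C/R$ be a stable four-pointed rational curve with smooth generic fiber and closed fiber $E_1\cup E_2$, where $s_1,s_2$ meet $E_1$ and $s_3,s_4$ meet $E_2$. Take all $r_i=2$ and leave the node untwisted.

Each $E_j$ has a double cover branched at its markings. Induce these covers to $S_3$ along the transpositions $(12)$ and $(13)$ respectively, and glue them using a trivialization of each double cover at the node. We get a connected $S_3$-torsor on the closed fiber of $\sC$. It lifts to $\sC$ by the Grothendieck existence theorem. By \ref{L:stein}(ii) the geometric generic fiber has monodromy $S_3$, so it is stable.

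Both $E_1$ and $E_2$ are light abelian tails, and \ref{L:contract} allows us to contract either one. In each case the new closed fiber is irreducible, satisfies (S1) and has monodromy $S_3$, so it is stable. The sections $s_1$ and $s_2$ collide in one limit and not in the other. Hence $\sK_{0,\ba}(BS_3)$ is not separated.
\end{example}

\section{Global quotient structure}\label{S:quotient}

It remains to prove \ref{T:main}(iv). Put $\sK=\sK_{g,\ba}(\cX,d)$; exceptional maps are allowed here. Since $\cX$ is a global quotient, it carries a vector bundle $\mathcal V$ on whose fibers the stabilizers act faithfully \cite[2.12]{EHKV}.

\begin{lem}\label{L:finite}
Over an algebraically closed field, a coarse map satisfying {\rm(S1)} underlies only finitely many rooted maps, up to vertical isomorphism.
\end{lem}
\begin{proof}
The $r_i$ are bounded. By \ref{L:AV} and (F3) there are finitely many possibilities away from the markings. At a marked point $y$ there are finitely many pairs \eqref{E:pair}, because $Z$ is reduced and $W$ is finite over $C_{(y)}$. Finally, there are finitely many gluing isomorphisms over the generic point of $C_{(y)}$. These data determine the rooted map.
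\end{proof}

\begin{pg}
Let $p:C\to\sK$ be the universal coarse curve and $\epsilon:\sC\to C$ the projection. The line bundle $\mathcal L=\omega_{C/\sK}(\sum s_i)\otimes\bar f^*\sO_X(3)$ is relatively ample by (S1). By tameness the coherent sheaf $\mathcal F=\epsilon_*f^*\mathcal V$ is flat over $\sK$ and commutes with base change. As $\sK$ is quasi-compact, we can choose $m$ so that on every fiber $\mathcal L^m$ is very ample, $\mathcal F\otimes\mathcal L^m$ is globally generated, and both have vanishing $H^1$. Then
\[
\mathcal E_1=p_*\mathcal L^m,\qquad\mathcal E_2=p_*(\mathcal F\otimes\mathcal L^m)
\]
are vector bundles compatible with base change. The first has constant rank $l_1$. After adding trivial summands on some components of $\sK$, the second has constant rank $l_2$.

Let $\sK'\to\sK$ be the $\mathrm{PGL}_{l_1}$-torsor of isomorphisms $\bP(\mathcal E_1)\simeq\bP^{l_1-1}$, and let $\Gamma\to\sK'$ be the frame bundle of $\mathcal E_2$. Then $\sK=[\Gamma/\bG]$. An automorphism of an object of $\Gamma$ is vertical, since $C$ is embedded in $\bP(\mathcal E_1)$. It acts trivially on $\mathcal F$, since $p^*\mathcal E_2\to\mathcal F\otimes\mathcal L^m$ is surjective. Over $C^\gen$ we have $\mathcal F=f^*\mathcal V$, so the automorphism is trivial there by faithfulness, and hence everywhere by \ref{L:vertical}(i). Thus $\Gamma$ is an algebraic space.
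\end{pg}

\begin{pg}
Recording the embedded coarse curve and its markings gives an equivariant morphism
\[
\tau:\sK'\longrightarrow H=\operatorname{Hilb}(\bP^{l_1-1}_B\times_BX)\times_B(\bP^{l_1-1}_B)^n,
\]
where we keep only the relevant Hilbert polynomial. The scheme $H$ is projective over $B$. It has a $\mathrm{PGL}_{l_1}$-linearized relatively ample line bundle, obtained from $\sO_X(1)$ and the anticanonical bundle of $\bP^{l_1-1}$ by the Pl\"ucker construction. It therefore suffices to show that $\Gamma\to H$ is quasi-affine.

Two objects of $\sK'$ with the same image in $H$ have the same coarse map, and the isomorphisms between them are exactly the vertical ones. So $\tau$ is quasi-finite by \ref{L:finite} and separated by \ref{L:vertical}(ii). In particular $\sK'$ has finite diagonal, and hence a coarse space $Q$ \cite{KM}. The map $Q\to H$ is separated and quasi-finite, so it is quasi-affine by Zariski's main theorem.

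Finally, $\Gamma\to Q$ is affine, by a standard argument. A stack of finite type over $B$ with quasi-finite diagonal admits a finite surjection from a scheme \cite[2.7]{EHKV}. Let $Y\to\sK'$ be one. Then $Y$ is finite over $Q$. So $\Gamma\times_{\sK'}Y$ is affine over $Q$, and it is finite and surjective over $\Gamma$. By Chevalley's theorem, a separated noetherian algebraic space with a finite surjection from an affine scheme is affine \cite[III.4.1]{Knutson}. Applying this over the affine open subsets of $Q$ completes the proof of \ref{T:main}. \qed
\end{pg}

\begin{rem}
In \cite[\S8]{OW} the conclusion of \ref{T:main}(iv) is restated as an embedding, in the following way. A power of the linearized bundle embeds $\Gamma$ in $\bP(\mathcal G)$ for a coherent $\bG$-sheaf $\mathcal G$ on $B$. Writing $\mathcal G$ as a quotient of a locally free $\bG$-sheaf makes $\Gamma$ closed in an invariant open subset $\mathcal P$ of a projective bundle. Then $\sK$ is a closed substack of $[\mathcal P/\bG]$ with $\mathcal P$ smooth and quasi-projective. This last step presupposes that $B$ has enough locally free $\bG$-sheaves, as it does when it carries an ample line bundle \cite[\S2]{Thomason}.
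\end{rem}

\end{document}
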